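\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Evaporation of granular clusters: exact crossover between the two types of scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The area $S$ of a small cluster in a driven granular submonolayer is observed to vanish as $t_0-t$ at high driving frequencies and as $(t_0-t)^{2/3}$ at low ones. We derive both laws, their amplitudes and the full crossover from one interface equation for a heap of saturated height. We prove that this equation has a unique solution for every convex initial shape, and that $S(t)$ approaches one explicit scaling function, uniformly in the saturation height. In the final stage the deviation from a circle decays as $(t_0-t)^{5/3}$, and the $2/3$ law holds with relative error of order $(t_0-t)^{10/3}$. Both exponents are sharp.
\end{abstract}

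\pacs{45.70.Mg,45.70.Qj}

\maketitle

A thin layer of grains, shaken mechanically or driven by an electric field, can separate into a gas and immobile clusters \cite{olafsen98,aranson00}. Large clusters then grow at the expense of small ones. For flat clusters this process is described by a sharp-interface theory in which the edge moves by its curvature \cite{aranson02}. The area $S$ of a small cluster is then proportional to the time $\tau=t_0-t$ left before it disappears.

Sapozhnikov, Aranson and Olafsen \cite{sao} found this law at high driving frequencies only. At low frequencies they measured $S\sim\tau^{2/3}$, and at intermediate ones a single cluster passed from the first law to the second. They explained the exponent $2/3$ by a scaling argument for a circular heap: the mobility of the edge is inversely proportional to the thickness, and the thickness is proportional to the radius. To our knowledge this is still the only account of the effect, since later theory concerns flat clusters \cite{sapozhnikov05,review}. It does not give the crossover or relate the two amplitudes. It also assumes that the heap stays round, and a heap that became more and more elongated could have another exponent. For flat convex clusters rounding is a theorem of Gage and Hamilton \cite{gage84,gh}, but that theorem does not apply when the thickness depends on the shape.

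Here we turn the scaling argument into an equation for a heap of arbitrary shape, and determine the evaporation law for all convex initial shapes. The work is analytical. The equation rests on two physical assumptions, and the three results stated below are proved from it without approximation.

The first assumption is that avalanches keep the slope of the heap at a fixed value $\mu$, up to a saturation height $h_m=\mu\ell$. Such a saturation was reported in Ref.~\cite{sao}. If $\Omega$ is the base of the heap and $D$ is the distance to its edge, the height is
\begin{equation}
h=\mu\min(D,\ell).
\end{equation}
The second assumption is that the volume lost to the gas per unit time and unit length of the edge is $J\kappa$. Here $\kappa$ is the curvature of the edge and $J$ is a constant. This is the local form of the inverse relation between mobility and thickness. As in Ref.~\cite{sao}, we consider clusters well below the critical size and neglect the supersaturation of the gas.

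An element $dl$ of the edge drains the strip of slope between its two inward normals. The strip ends at the plateau or at a ridge. Let $\gamma$ be its length, which is the smaller of $\ell$ and the radius of the largest inscribed disc touching the element. The strip has area $\gamma(1-\kappa\gamma/2)\,dl$, and its height changes at the rate $\mu v_n$, where $v_n$ is the outward velocity of the edge. The balance of grains is therefore
\begin{equation}
\mu\gamma\,(1-\kappa\gamma/2)\,v_n=-J\kappa . \label{flow}
\end{equation}
For a circle of radius $R\gg\ell$ this gives $\dot R\approx-J/(h_mR)$, and for $R\le\ell$ it gives $\dot R=-2J/(\mu R^2)$. These are the two equations of Ref.~\cite{sao}. The total curvature of the edge is $2\pi$, so the volume of the heap obeys an analog of the von Neumann--Mullins area law \cite{mullins},
\begin{equation}
V=2\pi J\tau . \label{vol}
\end{equation}

The strip geometry behind Eq.~(\ref{flow}) is borrowed from the theory of collapsing sandpiles \cite{efg,feldman}, where it leads to a different, expanding motion. Equation (\ref{flow}) is also a relative of Firey's worn-stone flow \cite{firey} and of its variational generalizations \cite{cf}. Because $\gamma$ is nonlocal, it is not covered by the theory of motion by powers of curvature \cite{andrews}.

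To state the results, let $\mu\Phi(R)$ be the volume of a circular heap of radius $R$:
\begin{equation}
\Phi(R)=\frac\pi3\left[R^3-(R-\ell)_+^3\right],
\end{equation}
where $(\cdot)_+$ is the positive part. Define $R(t)$ by $\mu\Phi(R)=2\pi J\tau$. With $\tau_\times=\mu\ell^3/(6J)$ and $T=\tau/\tau_\times$, this gives the scaling function
\begin{equation}
\frac{R^2}{\ell^2}=
\begin{cases}
T^{2/3}, & T\le1,\\[2pt]
\left(\dfrac12+\sqrt{\dfrac{4T-1}{12}}\right)^2, & T\ge1 .
\end{cases}\label{cross}
\end{equation}
We measure the deviation from a circle by $\delta=(1-4\pi S/L^2)^{1/2}$, where $L$ is the perimeter. By a solution we mean a continuous, shrinking family of convex bases that obeys Eq.~(\ref{vol}) and satisfies Eq.~(\ref{flow}), in the form (\ref{pde}) below, almost everywhere. Corners and flat sides are allowed, and every smooth, strictly convex solution qualifies. Our results are the following.

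(i) Every bounded convex base of positive area is the initial state of exactly one solution. This solution shrinks to a point at $t_0=V(0)/(2\pi J)$.

(ii) For all $0\le t<t_0$,
\begin{equation}
0\le\frac{S}{\pi R^2}-1\le C\left(\frac{\tau}{t_0}\right)^{\nu},\qquad
\delta^2\le C\left(\frac{\tau}{t_0}\right)^{\nu}. \label{uniform}
\end{equation}
The constants $C,\nu>0$ depend only on $\delta(0)$, and not on $\ell$ or on the initial size. Thus a cluster that starts large forgets its shape before the crossover, and follows the whole curve (\ref{cross}).

(iii) As $\tau\to0$,
\begin{equation}
S=\pi\left(\frac{6J\tau}{\mu}\right)^{2/3}\left[1+O(\tau^{10/3})\right],\qquad
\delta=O(\tau^{5/3}). \label{sharp}
\end{equation}
Both error terms have exactly these orders for a slightly elliptical initial heap.

We first collect the geometry needed for the proofs, in units where $J=\mu=1$. Let $u(\theta)$ be the support function of $\Omega$, that is, the signed distance from the origin to the tangent with normal angle $\theta$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$. The measure $\sigma=(u+u'')\,d\theta$ gives the length of the edge with normals in a given set. The density $r$ of its absolutely continuous part is the radius of curvature. Put
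\[
b=\langle u\rangle=\frac{L}{2\pi},\qquad a=b\delta,\qquad R_\pm=b\pm a,
\]
so that $S=\frac12\int u\,d\sigma=\pi(b^2-a^2)$.

The level sets $\Omega_s=\{D\ge s\}$ are convex, and have interior for $s$ less than the inradius $\rho$. Their quantities carry the subscript $s$, and we set $S_s=0$ and $\sigma_s=0$ for $s\ge\rho$. Then
\begin{equation}
V=\int_0^\ell S_s\,ds,\qquad M=\int_0^\ell\sigma_s\,ds ,
\end{equation}
where the second formula defines a measure $M$ on angles. Let $m$ be the density of its absolutely continuous part. For a smooth edge $m=\gamma(r-\gamma/2)$, and Eq.~(\ref{flow}) reads
\begin{equation}
\partial_tu=-1/m . \label{pde}
\end{equation}

We use the following standard facts \cite{schneider}. By Aleksandrov's lemmas, $\sigma_s$ is concentrated on the angles where $u_s=u-s$, and $dS_s/ds=-L_s$. The same lemmas, applied to each level set, show that $M$ is the first variation of $V$ with respect to $u$. Both $V$ and $M$ (weakly) are continuous in $\Omega$. By the Brunn--Minkowski inequality, $\sqrt{S_s}$ is concave in $s$ on $[0,\rho]$. Also $V^{1/3}$ is concave under linear interpolation of support functions, because the heap over an interpolated base contains the interpolated heap.

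We also need a contact property. If $\tilde\Omega\subset\Omega$, then $\tilde\sigma\le\sigma$ on the angles where $\tilde u=u$. Indeed, an edge point of $\tilde\Omega$ with such a normal is an edge point of $\Omega$ with the same normal.

The set $\Omega_s$, enlarged by a disc of radius $s$, lies in $\Omega$. For $s<\rho$ this gives
\begin{equation}
\sigma_s\le(\sigma-s\,d\theta)_+,\qquad L_s\le L-2\pi s,\qquad \sqrt{S_s}\le\sqrt S-s\sqrt\pi . \label{three}
\end{equation}
Integrating the first inequality over $s$, we obtain
\begin{equation}
1/m\ge F(r),\qquad F\equiv2\pi/\Phi' . \label{mF}
\end{equation}
The second gives $S_s\ge\pi(R_--s)(R_+-s)$ for $s\le\rho$. Hence $R_-\le\rho\le b$, and this lower bound on $S_s$ holds for all $s\le b$. We integrate it up to $\min(\ell,R_-)$ and up to $\min(\ell,b)$, and we integrate the square of the third inequality. The results are
\begin{equation}
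V\ge\Phi(R_-)+a\Phi'(R_-),\qquad V\ge\Phi(b)-\pi a^2\min(\ell,b),\qquad V\le\Phi(\sqrt{S/\pi}). \label{Vb}
\end{equation}

The central quantity is the volume deficit relative to the circular heap of the same perimeter,
\[
\eta=1-V/\Phi(b).
\]
The function $\Phi$ satisfies $2\le R\Phi'/\Phi\le3$ and $\Phi(b)\ge\frac\pi3b^2\min(\ell,b)$. By Eq.~(\ref{Vb}), $R\le\sqrt{S/\pi}\le b$, and also $(R/b)^2\ge\Phi(R)/\Phi(b)=1-\eta$. Together with the two lower bounds on $V$, this gives
\begin{equation}
1\le\frac{S}{\pi R^2}\le\frac1{1-\eta},\qquad
\delta^2\le\eta\le\min\{3\delta^2,\;1-(1-\delta)^3\}. \label{eta}
\end{equation}

We now prove (i). For any continuous shrinking family, concavity of $V^{1/3}$ gives
\[
V(t)^{1/3}-V(t+\epsilon)^{1/3}\ge\tfrac13V(t)^{-2/3}\int[u(t)-u(t+\epsilon)]\,dM(t).
\]
Monotone functions are differentiable almost everywhere. So by Fatou's lemma $-\dot V\ge\int(-\partial_tu)\,m\,d\theta$ for almost all $t$. Consequently a family with
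\begin{equation}
-\partial_tu\ge1/m\quad\text{almost everywhere} \label{sub}
\end{equation}
loses volume at a rate of at least $2\pi$. If it also obeys Eq.~(\ref{vol}), equality holds in Eq.~(\ref{sub}) and the family is a solution.

Suppose that $u^{(1)}$ and $u^{(2)}$ are solutions with the same initial base. Their convex hull has support function $u=\max(u^{(1)},u^{(2)})$. Where $u=u^{(j)}$, the time derivatives agree almost everywhere. At those of these angles where $u^{(j)}_s=u^{(j)}-s$, we also have $u_s=u^{(j)}_s$. The contact property then gives $M\ge M^{(j)}$ on $\{u=u^{(j)}\}$. Hence the hull satisfies Eq.~(\ref{sub}), and its volume is at most $V(0)-2\pi t$. It contains both solutions, which have exactly this volume. So it coincides with both, and the solution is unique.

For existence we approximate by polygons, as in crystalline algorithms for curvature motion \cite{girao}. Take $N$ normals $\mathbf n_i$ spaced by the angle $\Delta=2\pi/N$. Start from the polygon with these normals that is circumscribed about the $1/N$-neighborhood of the initial base. All its sides have positive length. The measure $M$ of such a polygon consists of atoms $M_i>0$, which are continuous in the support numbers $u_i$. We solve $\dot u_i=-\Delta/M_i$. Then $\dot V=-2\pi$.

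No side can vanish while $V>0$. Suppose that side $i$ vanishes at the first such time $t_*$, between consecutive surviving sides $j$ and $j'$. The lines of these two sides meet at a point $\mathbf P$, whose velocity stays bounded. The gap $\mathbf P\cdot\mathbf n_i-u_i$ is positive before $t_*$ and tends to zero at $t_*$. But $M_i\to0$, so the derivative of the gap tends to $+\infty$. This is a contradiction.

By Blaschke's selection theorem, a subsequence of these nested polygons converges at all rational $t<t_0$ as $N\to\infty$. The limit obeys Eq.~(\ref{vol}). Since $V$ is strictly increasing under inclusion, the limit extends to a continuous family, and convergence holds for all $t<t_0$. For any constant $q$ we have $-\dot u_i\Delta=\Delta^2/M_i\ge2q\Delta-q^2M_i$. Passing to the limit gives
\begin{equation}
-\partial_tu\;d\theta\,dt\ge(2q\,d\theta-q^2\,dM)\,dt \label{dual}
\end{equation}
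as measures. Comparing absolutely continuous parts, $-\partial_tu\ge2q-q^2m$ almost everywhere, for all rational $q$. Maximizing over $q$ gives Eq.~(\ref{sub}), so the limit is a solution. That it shrinks to a point will follow from the monotonicity of $\eta$, proved next.

Below, differential inequalities are understood in integrated form. Any singular part of $\partial_tu$ is nonpositive, so
\begin{equation}
-db\ge\langle1/m\rangle\,dt . \label{db}
\end{equation}

To prove (ii), we need a lower bound on $\langle F(r)\rangle$. The function $F$ equals $2/r^2$ for $r\le\ell$ and $1/[\ell(r-\ell/2)]$ for $r\ge\ell$. It is continuously differentiable and strictly convex, with
\begin{equation}
1\le-rF'/F\le2,\qquad 2\le r^2F''/F\le8 . \label{Fb}
\end{equation}
We claim that
\begin{equation}
\langle F(r)\rangle\ge\tfrac12[F(R_-)+F(R_+)]+c\,\delta^2F(b), \label{GO}
\end{equation}
where $c>0$ depends only on an upper bound $\delta_1<1$ for $\delta$. With $c=0$ this is the Green--Osher inequality \cite{go}. We derive it again to obtain a remainder that is uniform in $\ell$.

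Gage's positive center theorem \cite{gage90} states that every convex curve has an origin for which $uL-S-\pi u^2\ge0$ at all angles. (It extends to nonsmooth curves by approximation.) Equivalently, $|u-b|\le a$. The case $a=0$ is trivial, so put $p=(u-b)/a$. Then $|p|\le1$, $\langle p\rangle=0$ and $\int p\,d\sigma=-2\pi a$. The formula $S=\pi\langle u^2-u'^2\rangle$ gives $\langle p'^2\rangle=1+\langle p^2\rangle\le2$. If $\theta_0$ is a zero of $p$, it follows that $p^2\le4\pi|\theta-\theta_0|$, and so $\langle1-p^2\rangle\ge1/(8\pi^2)$.

The function $\psi(k)=\min_{r>0}[F(r)+kr]$ is concave for $k>0$, with $\psi''=-1/F''$ evaluated at the minimizing $r$. Set
\[
k_\pm=-F'(R_\pm),\qquad k(\theta)=\tfrac12(1+p)\,k_-+\tfrac12(1-p)\,k_+ .
\]
Since $k>0$,
\[
\langle F(r)\rangle\ge\langle\psi(k)\rangle-\frac1{2\pi}\int k\,d\sigma
=\langle\psi(k)\rangle-\tfrac12(k_-R_-+k_+R_+).
\]
Let $F''_{\min}$ and $F''_{\max}$ be the extremes of $F''$ on $[R_-,R_+]$. By concavity,
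\[
\langle\psi(k)\rangle\ge\tfrac12[\psi(k_-)+\psi(k_+)]+\frac{(k_--k_+)^2}{8F''_{\max}}\langle1-p^2\rangle .
\]
Now $\psi(k_\pm)=F(R_\pm)+k_\pm R_\pm$ and $k_--k_+\ge2aF''_{\min}$. We obtain Eq.~(\ref{GO}) with the remainder $a^2(F''_{\min})^2/(16\pi^2F''_{\max})$. By Eq.~(\ref{Fb}), both extremes are comparable to $F(b)/b^2$, with factors depending only on $\delta_1$. This proves the claim.

The next step matches Eq.~(\ref{GO}) with the volume. The function $\Phi'$ is convex, so the trapezoid rule gives
\[
\Phi(R_+)-\Phi(R_-)\le a\,[\Phi'(R_-)+\Phi'(R_+)].
\]
Together with Eq.~(\ref{Vb}), this yields $V\ge\Phi(R_\pm)\mp a\Phi'(R_\pm)$ for both signs. Consider $G=\Phi/\Phi'$. It equals $R/3$ for $R\le\ell$, and $X/2+\ell^2/(24X)$ with $X=R-\ell/2$ for $R\ge\ell$. The slopes agree at $R=\ell$, so $G$ is convex. Therefore
\begin{equation}
\frac{V}{2\pi}\,\frac{F(R_-)+F(R_+)}2\ge\frac{[G(R_-)+a]+[G(R_+)-a]}2\ge G(b). \label{key}
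\end{equation}

Let $\xi=\ln(t_0/\tau)$, so that $d\xi=2\pi\,dt/V$. Combining Eqs.~(\ref{mF}), (\ref{db}), (\ref{GO}) and (\ref{key}), we find
\begin{equation}
d\ln(1-\eta)=-d\xi-\frac{db}{G(b)}
\ge\left[\frac{V\langle F(r)\rangle}{2\pi G(b)}-1\right]d\xi
\ge c\,(1-\eta)\,\delta^2\,d\xi . \label{lyap}
\end{equation}
Thus $\eta$ never increases. In particular $\Phi(b)=V/(1-\eta)\to0$, which completes (i). By Eq.~(\ref{eta}),
\[
\delta^2\le\eta\le1-[1-\delta(0)]^3
\]
at all times, so $c$ can be chosen depending only on $\delta(0)$. Since $\delta^2\ge\eta/3$, Eq.~(\ref{lyap}) gives $d\eta\le-\nu\eta\,d\xi$ with $\nu=\frac c3[1-\delta(0)]^6$. Hence $\eta\le\eta(0)(\tau/t_0)^\nu$, and Eq.~(\ref{eta}) yields (ii).

We turn to (iii). By (ii), we may start at a time $t_1$ after which $b\le\ell$ and $\eta$ is as small as we wish. The heap then has no plateau, $V=\pi R^3/3$ and $\dot R=-2/R^2$. With $\hat u_n=\langle ue^{-in\theta}\rangle$, put
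\[
x=\ln\frac{R(t_1)}{R},\qquad y=\frac bR-1,\qquad z=\frac{\hat u_2}{R}.
\]
Then $dx=2\,dt/R^3$ and $1-\eta=(1+y)^{-3}$, so $y$ never increases. Parseval's identity gives
\begin{equation}
a^2=\sum_{|n|\ge2}(n^2-1)|\hat u_n|^2 . \label{pars}
\end{equation}
Hence $\delta^2$ and $|z|^2$ are $O(y)$. All constants in the rest of the proof are absolute.

Since $u=u_s+s$ on the support of $\sigma_s$,
\begin{equation}
\int dM=S,\qquad \int u\,dM=\int_0^\rho(2S_s+sL_s)\,ds=3V. \label{mom}
\end{equation}
Concavity of $\sqrt{S_s}$ gives $\sqrt{S_s}\le\sqrt S\,[1-sL/(2S)]$. It follows that $V\le2S^2/(3L)$, that is,
\begin{equation}
1-\eta\le(1-\delta^2)^2 . \label{tang}
\end{equation}

We first estimate $dy$. Choose the origin so that $\hat u_{\pm1}=0$, and let $w=u/b-1$. Equation (\ref{pars}) gives $|w|\le\sqrt{3/2}\,\delta$ and $\langle w^2\rangle\le2|z|^2+\delta^2/8$. By the Cauchy--Schwarz inequality and Eq.~(\ref{mom}),
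\[
\left\langle\frac1m\right\rangle\ge\frac{2\pi\langle\sqrt{1+16w}\rangle^2}{\int(1+16w)\,dM}
=\frac2{b^2}\,\frac{1-64\langle w^2\rangle+O(\delta^3)}{1-16\eta+15\delta^2}.
\]
Equation (\ref{tang}) implies $\delta^2\le\eta/2+O(\eta^2)$. So the right side is at least
\[
\frac{2}{b^2}\left[1+\tfrac92\eta-128|z|^2-O(\eta^{3/2})\right].
\]
We insert this into $d\ln(1+y)=dx+db/b$, using Eq.~(\ref{db}) and $\eta=3y+O(y^2)$. The result is
\begin{equation}
dy\le\left[-\tfrac{21}2\,y+128|z|^2+O(y^{3/2})\right]dx . \label{dy}
\end{equation}

Next we estimate $dz$. The functions $e_s=u-s-u_s$ are nonnegative, and
\[
\int_0^\rho\langle e_s\rangle\,ds=b\rho-\frac{\rho^2}2-\frac S{2\pi}=\frac{a^2-(b-\rho)^2}2\le\frac{a^2}2 .
\]
The second Fourier coefficient of $\sigma_s$ is $-3$ times that of $u_s$. Since $|\rho-R|\le a+yR$ and $|\hat u_2|\le a$, it follows that
\begin{equation}
\frac1{2\pi}\int e^{-2i\theta}dM=-3R\,\hat u_2+O(yR^2). \label{M2}
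\end{equation}
Let $Q\ge0$ be the difference between the two sides of Eq.~(\ref{dual}), taken with $q=2/R^2$. (A time-dependent $q$ is allowed, by Eq.~(\ref{sub}).) The angular average of $Q$, divided by $R$, is
\[
-dy+\left[y-1+\frac S{\pi R^2}\right]dx=-dy+O(y)\,dx .
\]
By Eq.~(\ref{M2}), the second Fourier coefficient of $Q$, divided by $R$, is $-dz-5z\,dx+O(y)\,dx$. The Fourier coefficients of a nonnegative measure are bounded in modulus by its average. Hence
\begin{equation}
|dz+5z\,dx|\le-dy+O(y)\,dx . \label{dz}
\end{equation}

Equations (\ref{dy}) and (\ref{dz}) form a closed system. Let
\[
Z=e^{5x}z,\qquad Y(x)=\max_{x'\le x}e^{10x'}y(x'),\qquad y_0=y|_{x=0}.
\]
For small $y_0$, the bracket in Eq.~(\ref{dy}) is at most $-\frac{41}4y+128|z|^2$. Integration gives $Y(x)\le y_0+512\max_{x'\le x}|Z(x')|^2$. Multiplying Eq.~(\ref{dz}) by $e^{5x}$ and integrating the term $-dy$ by parts gives
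\begin{equation}
|Z(x)-Z(0)|\le C_1Y(x). \label{Z}
\end{equation}
Since $|Z(0)|^2=O(y_0)$, we get $Y\le C_2(y_0+Y^2)$ with some $C_2\ge1$. The function $Y$ is continuous and starts at $y_0$. If $4C_2^2y_0<1$, it therefore never exceeds $2C_2y_0$. Thus $y=O(e^{-10x})=O(\tau^{10/3})$, and Eq.~(\ref{sharp}) follows from Eq.~(\ref{eta}).

To see that the exponents are sharp, take $t_1=0$ and the initial base $u=b(1+\epsilon\cos2\theta)$, with $b\le\ell$ and $\epsilon>0$ small. Then $|Z(0)|\ge\epsilon/2$ and $y_0=O(\epsilon^2)$. By Eq.~(\ref{Z}), $|Z|\ge\epsilon/4$ at all times. Equation (\ref{pars}) then bounds $\delta$ from below by a positive multiple of $\tau^{5/3}$. Finally, Eq.~(\ref{tang}) gives
\[
\frac S{\pi R^2}=\frac{1-\delta^2}{(1-\eta)^{2/3}}\ge1+\frac{\delta^2}3 .
\]
This completes the proof of (iii).

These results make predictions that could be tested on images like those of Ref.~\cite{sao}. The local exponent $\beta=d\ln S/d\ln\tau$ of the curve (\ref{cross}) is $2G(R)/R$. It is exactly $2/3$ for $R\le\ell$, while for $R\ge\ell$
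\begin{equation}
\beta=\frac{2(R^2-R\ell+\ell^2/3)}{R\,(2R-\ell)},
\end{equation}
which rises monotonically to $1$. So the $2/3$ law sets in at a definite area $S_\times=\pi h_m^2/\mu^2$. For a monolayer this area holds only a few grains, and only the linear law can be seen. For a vibrated cell, Ref.~\cite{sao} estimates $h_m\approx g/(4\pi^2f^2)$ at driving frequency $f$, where $g$ is the acceleration of gravity. At fixed $\mu$ this gives $S_\times\propto f^{-4}$, as long as $h_m$ exceeds the grain size.

The two amplitudes are not independent. If the large-cluster law is $S\simeq\pi K\tau$, then $K=2J/h_m$, and the final law must be
\[
S\simeq\pi(3K\ell\tau)^{2/3}.
\]
The shape provides a further test. An elliptical distortion of a heap decays as $\delta\propto S^{5/2}$, whereas linearizing the equation for a flat cluster gives $\delta\propto S$.

The scope of these statements is that of the model. We have not derived the two assumptions from the dynamics of grains, and we have not fitted the data. Equation (\ref{vol}) and the bound $S\ge\pi R^2$ hold for any smooth, simply connected base, but rounding is proved only for convex ones. A supersaturated gas replaces $J\kappa$ by $J(\kappa-1/R_c)$, where $R_c$ is the critical radius. For a circular heap with $R\le\ell$ and constant $R_c$, direct integration multiplies the area in Eq.~(\ref{sharp}) by $1-R/(2R_c)+O(R^2/R_c^2)$. This leaves the exponent and amplitude unchanged, but is larger than the correction due to shape as $\tau\to0$. Our proofs do not cover noncircular heaps at finite $R_c$.

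In conclusion, the two evaporation laws of driven granular clusters are limits of one interface equation, in which the volume of the heap decreases at a constant rate. Every convex heap becomes round, and its area approaches the explicit crossover function (\ref{cross}). The $2/3$ law is obtained with a shape-independent amplitude and a sharp error term.

\begin{thebibliography}{99}
\bibitem{olafsen98} J.S. Olafsen and J.S. Urbach, Phys. Rev. Lett. {\bf 81}, 4369 (1998).
\bibitem{aranson00} I.S. Aranson {\it et al.}, Phys. Rev. Lett. {\bf 84}, 3306 (2000).
\bibitem{aranson02} I.S. Aranson, B. Meerson, P.V. Sasorov, and V.M. Vinokur, Phys. Rev. Lett. {\bf 88}, 204301 (2002).
\bibitem{sao} M.V. Sapozhnikov, I.S. Aranson, and J.S. Olafsen, Phys. Rev. E {\bf 67}, 010302(R) (2003); cond-mat/0211089.
\bibitem{sapozhnikov05} M.V. Sapozhnikov, A. Peleg, B. Meerson, I.S. Aranson, and K.L. Kohlstedt, Phys. Rev. E {\bf 71}, 011307 (2005).
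\bibitem{review} I.S. Aranson and L.S. Tsimring, Rev. Mod. Phys. {\bf 78}, 641 (2006).
\bibitem{gage84} M.E. Gage, Duke Math. J. {\bf 50}, 1225 (1983); Invent. Math. {\bf 76}, 357 (1984). The strategy of proving rounding through a monotone isoperimetric ratio is due to these papers.
\bibitem{gh} M.E. Gage and R.S. Hamilton, J. Differential Geom. {\bf 23}, 69 (1986).
\bibitem{mullins} W.W. Mullins, J. Appl. Phys. {\bf 27}, 900 (1956).
\bibitem{efg} L.C. Evans, M. Feldman, and R.F. Gariepy, J. Differential Equations {\bf 137}, 166 (1997).
\bibitem{feldman} M. Feldman, {\it Variational evolution problems and nonlocal geometric motion}, math/9710206.
\bibitem{firey} W.J. Firey, Mathematika {\bf 21}, 1 (1974).
\bibitem{cf} G. Crasta and I. Fragal\`a, arXiv:2303.11764 and arXiv:2612.31525. These papers treat flows generated by torsional rigidity, the principal eigenvalue and capacity. The second also uses a quadratic duality like that in Eq.~(\ref{dual}).
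\bibitem{andrews} B. Andrews, Calc. Var. Partial Differential Equations {\bf 7}, 315 (1998).
\bibitem{schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014), especially Secs.~7.1 and 7.5.
\bibitem{girao} P.M. Gir\~ao, SIAM J. Numer. Anal. {\bf 32}, 886 (1995).
\bibitem{go} M. Green and S. Osher, Asian J. Math. {\bf 3}, 659 (1999).
\bibitem{gage90} M.E. Gage, Proc. Amer. Math. Soc. {\bf 110}, 1041 (1990).
\end{thebibliography}

\end{document}
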